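\documentclass[12pt,a4paper]{article}

\title{A Short Proof of the Distortion Transition\\ for Percolation on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of the $n$-dimensional hypercube with probability
$n^{-\alpha}$. Angel and Benjamini proved that the cube maps into the
resulting graph with bounded distortion if $\alpha<1/2$, and that the
distortion is at least a power of $n$ if $\alpha>1/2$. We give short
proofs of both statements. The first comes from a one-step recursion and
averaging over translations, the second from the images of two parallel
geodesics. For $1/2<\alpha\le1$ the argument also raises the exponent in
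the lower bound from $(2\alpha-1)/4$ to $(2\alpha-1)/3$.
\end{abstract}

\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

Write $H_n$ for the graph on $\{0,1\}^n$ in which $x$ is adjacent to
$x+e_1,\dots,x+e_n$, where the $e_i$ are the unit vectors and addition is
modulo 2. Declare each edge {\em open} with probability $p$,
independently, and let $H_{n,p}$ be the graph of open edges on the same
vertex set. The graph metrics of $H_n$ and $H_{n,p}$ are denoted by $d$
and $d_p$. Clearly $d\le d_p$. The question is how small $p$ can be while
$H_{n,p}$ still contains an approximate copy of the metric $d$.

H{\aa}stad, Leighton and Newman \cite{hln}, motivated by networks with
faulty components, studied such embeddings for constant $p$. At the other
end of the scale, Ajtai, Koml\'os and Szemer\'edi \cite{aks} showed that
a giant component appears at $p=1/n$, and Anastos, Diskin, Lichev and
Zhukovskii \cite{adlz} showed that its diameter has order $n$ when $pn$
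is a constant larger than 1. Angel and Benjamini \cite{ab} discovered that
the threshold for bounded distortion lies in between, at $p=n^{-1/2}$. We
use their definition, which allows maps that are not injective.

\begin{defn}
For a map $f$ from the vertices of $H_n$ to those of $H_{n,p}$, put
\begin{gather*}
D_+(f)=\max\left\{1,\ \max_{u\ne v}\frac{d_p(f(u),f(v))}{d(u,v)}\right\},\\
D_-(f)=\min_{u\ne v}\frac{\max\{1,d_p(f(u),f(v))\}}{d(u,v)} .
\end{gather*}
The {\em distortion} of $f$ is $D(f)=D_+(f)/D_-(f)$, taken to be infinite
if $D_+(f)$ is. Its minimum over all $f$ is denoted by $D(H_n,H_{n,p})$.
\end{defn}

The following is the main theorem of \cite{ab}, with explicit constants.

\begin{thm}\label{thm:main}
Fix $\alpha\ge0$, let $p=n^{-\alpha}$ and let $n\to\infty$.
\begin{enumerate}
\item If $\alpha<1/2$ and $l$ is an integer with $(1-2\alpha)l>\alpha$,
then
\[
\P\big(D(H_n,H_{n,p})\le 15(2l+1)\big)\to1 .
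\]
\item If $\alpha>1/2$ and $0<\beta<\min\{(2\alpha-1)/3,\,1/2\}$, then
\[
\P\big(D(H_n,H_{n,p})\le n^\beta\big)\to0 .
\]
\end{enumerate}
\end{thm}

We know of no proof of this transition other than the one in \cite{ab}.
Angel, Benjamini, Ofek and Wieder \cite{abow} showed that the complexity
of local routing changes at the same point, and for $\alpha<1/2$ they rely
on the estimates of \cite{ab}. The proof below uses no outside results,
and its probabilistic tools are independence, the union bound and
Markov's inequality.

For $\alpha<1/2$ we follow \cite{ab} in sending each vertex to a well
connected neighbor. There, the images of adjacent vertices are joined by
partitioning the coordinates, building many disjoint families of paths
according to the coordinates in which the images differ, and applying the
second moment method to each family. Here only the two ends of a single
edge have to be joined, and a recursion does this. The one random property
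we then need is that, for every edge, most of its $n$ translates have short
detours. Both the choice of the map and the bound on its distortion follow
from this property by counting.

For $\alpha>1/2$ we follow \cite{ab} in showing that the image of a map of
small distortion is too large to fit in a certain sparse random set. We
also borrow from there the bound on the size of the image and the count
of closed walks. In \cite{ab} a special loop removal procedure turns the
image of a geodesic cycle into a long simple cycle, and one must then
track how far the base point is from what remains. This step can be
dropped, because the first moment bound only needs {\em most} edges of a
closed walk to be distinct. Two parallel geodesics supply such a walk
through every point of the image.

Several ingredients are familiar from other settings. Treating a path and
its mirror image as one path with parameter $p^2$ is done for the double
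binary tree in \cite{abow}. Our recursion for a reciprocal probability is a
case of the comparison between percolation and conductance on trees due
to Lyons \cite{ly}. Choosing a translation that avoids a few small bad sets
is in the spirit of self-correction \cite{blr}. Finally, the fact that
distant connected sets have disjoint connected images is a standard tool
for lower bounds on distortion; see \cite{rr,cdnrv}.

\medskip

The two regimes are treated independently in the next two sections.
Throughout, $n$ is large in terms of the fixed parameters.

\section{The Super-Critical Regime: $\alpha<1/2$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $l\ge1$ be as in the theorem and put $m=\lfloor n/(20l)\rfloor$. For
$0\le k\le l$, let $q_k$ be the probability that in percolation with
parameter $p$ on $H_{1+km}$ the ends of a given edge are joined by an open
path of length at most $2k+1$. By symmetry the choice of edge is
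irrelevant.

All the independence we need has one source. If $Q$ is a subcube and $i$
ranges over the coordinates that are constant on $Q$, then the subcubes
$Q+e_i$ are disjoint from each other and from $Q$.

\begin{prop}\label{prop:edge}
$q_l\to1$ as $n\to\infty$.
\end{prop}

\begin{proof}
Take an edge $xy$ of $H_{1+(k+1)m}$ and a subcube $Q$ of dimension $1+km$
containing it. For each of the $m$ coordinates $i$ that are constant on
$Q$, consider the event that the edges from $x$ to $x+e_i$ and from $y$ to
$y+e_i$ are open, and that $x+e_i$ is joined to $y+e_i$ inside $Q+e_i$ by
an open path of length at most $2k+1$. These events are independent, each
has probability $p^2q_k$, and each implies $d_p(x,y)\le 2k+3$. With
$M=mp^2$ we get
\[
1-q_{k+1}\le(1-p^2q_k)^m\le\frac1{1+Mq_k},
\qquad\text{so}\qquad
\frac1{q_{k+1}}\le1+\frac1{Mq_k} .
\]
Starting from $q_0=p$, this gives
\[
\frac1{q_l}\le 1+\frac1M+\dots+\frac1{M^{l-1}}+\frac1{M^lp} .
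\]
Since $M$ has order $n^{1-2\alpha}$ and $(1-2\alpha)l>\alpha$, the right
side tends to 1.
\end{proof}

Call an edge $xy$ of $H_n$, whether open or not, {\em long} if
$d_p(x,y)>2l+1$. Its {\em $i$-th translate} is the edge from $x+e_i$ to
$y+e_i$.

\begin{lemma}\label{lem:translates}
With probability tending to 1, every edge of $H_n$ has a long $i$-th
translate for fewer than $n/5$ values of $i$.
\end{lemma}

\begin{proof}
Fix an edge and a subcube $Q$ of dimension $1+lm\le n/10$ containing it.
If the assertion fails for this edge, there are at least $n/10$
coordinates $i$, constant on $Q$, for which no open path of length at most
$2l+1$ inside $Q+e_i$ joins the ends of the $i$-th translate. For distinct
$i$ these events are independent and have probability $1-q_l$. There are
at most $n2^n$ edges and $2^n$ sets of coordinates, so the probability
that the assertion fails for some edge is at most
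\[
n4^n(1-q_l)^{n/10} .
\]
By Proposition~\ref{prop:edge} this tends to 0.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Assume the conclusion of Lemma~\ref{lem:translates}, and fix a vertex $x$.
The edge from $x+e_j$ to $x+e_j+e_i$ is the $j$-th translate of the edge
from $x$ to $x+e_i$, so it is long for fewer than $n^2/5$ pairs $(i,j)$.
Hence some neighbor $x+e_j$ of $x$ lies on fewer than $n/5$ long edges.
Let $f(x)$ be such a neighbor.

For adjacent $x,y$ and a coordinate $i$, consider the five-step walk
\[
f(x),\quad f(x)+e_i,\quad x+e_i,\quad y+e_i,\quad f(y)+e_i,\quad f(y)
\]
in $H_n$. Each step is long for fewer than $n/5$ values of $i$. For the
first and last steps this is the definition of $f$, and for the other three
it is Lemma~\ref{lem:translates}. So for some $i$ no step is long, and
$d_p(f(x),f(y))\le5(2l+1)$. The triangle inequality now gives
$D_+(f)\le5(2l+1)$.

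For all $u,v$ we have $d_p(f(u),f(v))\ge d(f(u),f(v))\ge d(u,v)-2$. Since
$\max\{1,r-2\}\ge r/3$ for every $r$, it follows that $D_-(f)\ge1/3$.
\end{proof}

\section{The Sub-Critical Regime: $\alpha>1/2$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\beta$ be as in the theorem, and put $K=\lceil n^\beta\rceil$ and
$t=\lceil\log_2(n+1)\rceil$. Closed walks in $H_n$ have even length. Call
a closed walk of length $2k$ {\em almost simple} if
\[
2Kt\le k\le4K^3t
\]
and it uses at least $2k(1-1/t)$ distinct edges. Let $S$ be the set of
starting points of almost simple walks all of whose edges are open. We
show that a map of small distortion forces $S$ to be large, and then that
$S$ is usually small.

\begin{lemma}\label{lem:large}
If some map $f$ has $D(f)\le K$, then $|S|\ge2^{n-Kt}$.
\end{lemma}

\begin{proof}
Write $L=D_+(f)$, so that $1\le L<\infty$ and, for all $u\ne v$,
\begin{equation}\label{eq:lip}
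\frac LK\,d(u,v)\le\max\{1,d_p(f(u),f(v))\}\le L\,d(u,v).
\end{equation}
In particular,
\begin{equation}\label{eq:near}
d_p(f(u),f(v))\le L\quad\text{implies}\quad d(u,v)\le K .
\end{equation}
Also $L\le K$. Otherwise \eqref{eq:lip} would give $d_p(f(u),f(v))>1$ for
all $u\neq v$, so $f$ would be a bijection and no edge would be open,
contradicting $L<\infty$.

By \eqref{eq:near}, the preimage of a vertex lies in a ball of radius $K$,
which has at most $(n+1)^K\le2^{Kt}$ points. Thus the image of $f$ has at
least $2^{n-Kt}$ points, and it suffices to show that $f(x)\in S$ for
every $x$.

Let $P$ be a geodesic in $H_n$ from $x$ to some $y$, flipping $2K^2t$
coordinates. Let $P'$, from $x'$ to $y'$, be the copy of $P$ obtained by
flipping $2K$ other coordinates. (There are enough coordinates since
$\beta<1/2$.) Join the images of consecutive vertices of $P$ by open paths
of length at most $L$. The resulting walk contains a simple open path
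$\gamma$ from $f(x)$ to $f(y)$, which stays within $d_p$-distance $L/2$ of
$f(P)$. Define $\gamma'$ from $P'$ in the same way. Every vertex of $P$ is
at distance at least $2K$ from every vertex of $P'$, so \eqref{eq:near}
shows that $\gamma$ and $\gamma'$ are disjoint. Each has length at most
$2LK^2t$ by construction, and at least $2LKt$ by \eqref{eq:lip}.

Now walk from $f(x)$ along $\gamma$ to $f(y)$, cross to $f(y')$, follow
$\gamma'$ backwards to $f(x')$, and cross back to $f(x)$. By
\eqref{eq:lip}, each crossing can be made along an open path of length at
most $2LK$. The length $2k$ of this open closed walk satisfies
\[
4LKt\le2k\le4LK^2t+4LK ,
\]
and since $1\le L\le K$ we get $2Kt\le k\le4K^3t$. The two crossings
take at most $4LK\le2k/t$ steps, and the remaining steps use distinct
edges. So the walk is almost simple and $f(x)\in S$.
\end{proof}

\begin{lemma}\label{lem:small}
Every vertex $v$ satisfies $\P(v\in S)\le2\cdot4^{-Kt}$.
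\end{lemma}

\begin{proof}
A closed walk flips each coordinate an even number of times. A closed walk
of length $2k$ from $v$ can therefore be described by pairing up its steps
and assigning a coordinate to each pair. The number of such walks is at
most $1\cdot3\cdots(2k-1)\,n^k\le(kn)^k$. An almost simple one is open
with probability at most $p^{2k(1-1/t)}\le(4^\alpha p^2)^k$, because
$n^{1/t}\le2$. Hence
\[
\P(v\in S)\le\sum_{k=2Kt}^{4K^3t}\big(4^\alpha k\,n^{1-2\alpha}\big)^k .
\]
In this range $k\,n^{1-2\alpha}=O(n^{3\beta+1-2\alpha}\log n)\to0$, so for
large $n$ the sum is at most $\sum_{k\ge2Kt}2^{-k}=2\cdot4^{-Kt}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:large}, Markov's inequality and Lemma~\ref{lem:small},
\[
\P\big(D(H_n,H_{n,p})\le K\big)\le\P\big(|S|\ge2^{n-Kt}\big)
\le\frac{\E|S|}{2^{n-Kt}}\le2\cdot2^{-Kt}\to0 . \qedhere
\]
\end{proof}

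\section{Problems}
%%%%%%%%%%%%%%%%%%

The first two questions go back to \cite{ab}.

\begin{itemize}

\item
Determine the order of the distortion when $np^2$ is a constant. Neither
argument above applies in this range.

\item
Find the growth exponent of the distortion for $1/2<\alpha<1$. The count
in Lemma~\ref{lem:small} is effective for walks of length nearly
$n^{2\alpha-1}$, but Lemma~\ref{lem:large} needs walks whose length may be
the cube of the distortion. Can this loss be removed?

\item
For $\alpha<1/2$, the map we construct stretches an edge by a factor of at
most $5(2l+1)$, while a typical edge is stretched by at most $2l+1$. Is
there a map of bounded distortion with $D_+(f)\le2l+O(1)$, uniformly as
$\alpha$ approaches $1/2$?

\end{itemize}

\begin{thebibliography}{9}

\bibitem{aks}
M. Ajtai, J. Koml\'os and E. Szemer\'edi, Largest random component of a
$k$-cube, {\em Combinatorica} 2 (1982), 1--7.

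\bibitem{adlz}
M. Anastos, S. Diskin, L. Lichev and M. Zhukovskii, Diameter and mixing
time of the giant component in the percolated hypercube,
arXiv:2510.13348 (2025).

\bibitem{ab}
O. Angel and I. Benjamini, A phase transition for the metric distortion of
percolation on the hypercube, {\em Combinatorica} 27 (2007). Comparisons
in the text refer to the 2003 version, arXiv:math/0306355.

\bibitem{abow}
O. Angel, I. Benjamini, E. Ofek and U. Wieder, Routing complexity of
faulty networks, {\em Random Structures Algorithms} 32 (2008);
arXiv:math/0407185.

\bibitem{blr}
M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with
applications to numerical problems, {\em J. Comput. System Sci.} 47
(1993), 549--595.

\bibitem{cdnrv}
V. Chepoi, F. Dragan, I. Newman, Y. Rabinovich and Y. Vax\`es, Constant
approximation algorithms for embedding graph metrics into trees and
outerplanar graphs, arXiv:1007.0489 (2010).

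\bibitem{hln}
J. H{\aa}stad, T. Leighton and M. Newman, Reconfiguring a hypercube in the
presence of faults, {\em Proc. 19th ACM Symposium on Theory of Computing}
(1987), 274--284.

\bibitem{ly}
R. Lyons, Random walks, capacity and percolation on trees, {\em Ann.
Probab.} 20 (1992), 2043--2088.

\bibitem{rr}
Y. Rabinovich and R. Raz, Lower bounds on the distortion of embedding
finite metric spaces in graphs, {\em Discrete Comput. Geom.} 19 (1998),
79--94.

\end{thebibliography}

\end{document}
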